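\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\HH{\mathcal{H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Vitushkin's conjecture for quasilinear equations]
{Vitushkin's conjecture fails for generic quasilinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the removable singularities of Lipschitz solutions of a uniformly elliptic equation
\begin{equation}\label{eq}
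\dv A(\nabla u)=0
\end{equation}
in $\R^d$. A compact set $E$ is \textit{removable} if every Lipschitz function on an open set $\Omega\supset E$ that solves (\ref{eq}) weakly in $\Omega\setminus E$ does so in $\Omega$. Sets with $\HH^{d-1}(E)=0$ are always removable. For the Laplacian, so are all purely unrectifiable sets with $\HH^{d-1}(E)<\infty$. We shall show that this second property is unstable when $d\geq 3$. It is destroyed by perturbations of $A$ that are arbitrarily small in $C^{1,\alpha}$, for any $\alpha<1$, and it fails for the typical equation in the sense of Baire category.

\subsection{Linear equations}
Vitushkin's conjecture for planar sets of finite length states that such a set is removable for bounded analytic functions precisely when it is purely unrectifiable. Its proof was completed by David \cite{Dav}. The analogue for Lipschitz harmonic functions is due to David and Mattila \cite{DMat} in the plane, and to Nazarov, Tolsa and Volberg \cite{NTV} in higher dimensions. The part of $E$ with zero lower density is handled in \cite{NTV} by a theorem of Eiderman, Nazarov and Volberg \cite{ENV}.

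The singular integral theorem behind these results tolerates coefficients that are H\"older continuous in $x$. By the work of Conde-Alonso, Mourgoglou and Tolsa \cite{CMT} and of Prat, Puliatti and Tolsa \cite{PPT}, a set of finite $\HH^{d-1}$ measure is rectifiable if the gradient of the single layer potential of such an operator is $L^2$ bounded on it. See \cite{MMPT} for coefficients with Dini type mean oscillation. Some regularity is needed in questions of this kind: David and Mayboroda \cite{DMay} found an operator with bounded measurable coefficients whose elliptic measure on the four corner Cantor set is comparable to length.

\subsection{Quasilinear equations}
For H\"older continuous solutions the nonlinear theory resembles the linear one. Kilpel\"ainen and Zhong \cite{KZ} showed that, for equations of $p$-Laplace type, removability is decided by a Hausdorff measure. At the Lipschitz endpoint, the results above lead to the following question, which to our knowledge has not been answered.

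\begin{ques}\label{mainq}
Suppose that $DA$ is H\"older continuous. Is every purely unrectifiable compact set with $\HH^{d-1}(E)<\infty$ removable for Lipschitz solutions of (\ref{eq}), at least if $A$ is close to the identity?
\end{ques}

The answer is negative in every dimension $d\geq 3$, and an equation can be written down explicitly.

\begin{thm}\label{model}
Let $d\geq 3$ and $\alpha\in(0,1)$. Put $b(t)=\eps\sum_{j\geq1}2^{-\alpha j}\cos(2^jt)$, with any $\eps>0$ for which $|b|\leq 1$. There are a purely unrectifiable compact set $E\subset\R^d$ with $0<\HH^{d-1}(E)<\infty$, and a Lipschitz function $u$ on $\R^d$, such that $u$ is a classical solution of
\begin{equation}\label{modeleq}
\Delta u+b(\partial_1u)\,\partial_1\partial_2u=0
\end{equation}
in $\R^d\setminus E$, but is not a weak solution in $\R^d$.
\end{thm}

This is (\ref{eq}) with $A(\eta)=\eta+g(\eta_1)e_2$ and $g'=b$. Neither the Laplacian nor the Weierstrass function is special here. In Theorem \ref{roughthm} we prove that \textit{the same conclusion holds whenever a term $g(\eta_1)e_2$, with $g$ nowhere of class $C^{1,1}$ in a pointwise sense, is added to any smooth field}, provided the sum is elliptic. This covers small perturbations of the $p$-Laplace and minimal surface equations. In Theorem \ref{genericthm} we deduce that \textit{the conclusion holds for a residual set of elliptic fields}, in the closure of the smooth fields in $C^{1,\omega}$, for every modulus $\omega$ that is worse than Lipschitz.

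Our method does not cover fields with $DA$ Lipschitz, gradient fields $A=\nabla F$, or the case $d=2$. The reason is explained in Section \ref{overview}.

The closest earlier construction that we know is that of Jaye and Nazarov \cite{JN}, who built a purely unrectifiable set of finite length on which the singular integral with kernel $\bar z/z^2$ is bounded. We too replace a smooth distribution of mass repeatedly by many tiny, widely separated ones. In \cite{JN} each piece exerts no force on itself. Here the pieces do exert such forces, and the nonlinearity is used to undo their effect.

\section{Preliminaries}

\subsection{General notation}
\begin{itemize}
\item Throughout, $d\geq3$. For $\eta\in\R^d$, we write $\eta'$ for its projection to $e_1^\perp$.
\item A set is \textit{purely unrectifiable} if it meets every Lipschitz image of $\R^{d-1}$ in a set of $\HH^{d-1}$ measure zero.
\item A \textit{charge} is a bounded, compactly supported function $f\geq0$ with $\int f>0$. We write $\langle F\rangle_f=\int Ff\big/\int f$.
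\item We write $[F]_{x,r}=\bigl(|B(x,r)|^{-1}\int_{B(x,r)}|F|^2\bigr)^{1/2}$.
\item $\dot H^1$ is the completion of $C_0^\infty(\R^d)$ in the norm $\|\nabla w\|_2$, and $\|\cdot\|_*$ is the dual norm. For bounded compactly supported $f$,
$$\|f\|_*^2=c_d\iint\frac{f(x)f(y)}{|x-y|^{d-2}}\,dx\,dy,\qquad \|f\|_*\leq C\|f\|_{2d/(d+2)}.$$
In particular, $\|f\|_*\leq\|F\|_*$ if $|f|\leq F$.
\end{itemize}

\subsection{Elliptic fields}
A field $A\in C^1(\R^d;\R^d)$ is $\Lambda$-\textit{elliptic} if
$$|DA(\eta)\xi|\leq\Lambda|\xi|\quad\text{and}\quad \xi\cdot DA(\eta)\xi\geq\Lambda^{-1}|\xi|^2\quad\text{for all }\eta,\xi\in\R^d.$$

Let $\omega:(0,\infty)\to(0,\infty)$ be concave and non-decreasing, with
\begin{equation}\label{omega}
\omega(s)/s\to\infty\text{ as }s\to0.
\end{equation}
For example, $\omega(s)=s^\alpha$ with $\alpha\in[0,1)$. Consider the Banach space of $C^1$ fields with finite norm
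$$|A(0)|+\sup|DA|+\sup_{\eta\neq\xi}\frac{|DA(\eta)-DA(\xi)|}{\omega(|\eta-\xi|)},$$
and let $\mathcal X_\omega$ be the closure of its $C^\infty$ elements. The fields in $\mathcal X_\omega$ that are $\Lambda$-elliptic for some $\Lambda$ form an open subset $\mathcal A_\omega$.

\subsection{Rough functions}
We call a $C^1$ function $g$ on an open interval \textit{rough} if
$$\limsup_{s\to0}\frac{|g(t+s)-g(t)-sg'(t)|}{s^2}=\infty\quad\text{for every }t.$$
The following standard fact is proved in Appendix \ref{applac}.

\begin{lem}\label{lacunary}
If $\lambda_1\geq1$, $\lambda_{j+1}\geq2\lambda_j$, $\sum_j|c_j|<\infty$ and $\sup_j|c_j|\lambda_j=\infty$, then $g(t)=\sum_jc_j\lambda_j^{-1}\sin(\lambda_jt)$ is rough. For every $\omega$ satisfying (\ref{omega}) there is a bounded rough $g$ such that $\eta\mapsto g(\eta_1)e_2$ lies in $\mathcal X_\omega$.
\end{lem}

\subsection{The potential of a charge}
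Let $A$ be $\Lambda$-elliptic. In this subsection, constants depend only on $d$ and $\Lambda$.

For $\eta\in\R^d$, the map $w\mapsto-\dv A(\eta+\nabla w)$ is Lipschitz and strongly monotone from $\dot H^1$ to its dual. So, for each charge $f$, there is a unique $w\in\dot H^1$ with
$$-\dv A(\eta+\nabla w)=f.$$
We call $w$ the \textit{potential of $f$ at $\eta$}, and set $P[\eta,f]=\eta+\nabla w$. Monotonicity gives
\begin{equation}\label{energy}
\|\nabla w\|_2\leq\Lambda\|f\|_*,\qquad\|P[\eta,f]-P[\eta,\widetilde f]\|_2\leq\Lambda\|f-\widetilde f\|_*.
\end{equation}
Taking $\widetilde f$ to be a translate of $f$, we find that $\nabla w\in H^1(\R^d)$, and that for every unit vector $e$,
\begin{equation}\label{second}
\|\nabla\partial_ew\|_2\leq\Lambda\|\partial_ef\|_*\leq\Lambda\|f\|_2.
\end{equation}

Suppose that $u\in H^1(B(x,2))$ solves $-\dv A(\nabla u)=f$ with $f$ bounded. Then $u\in H^2_{\rm loc}$ by difference quotients, and $v=\partial_ju$ solves
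\begin{equation}\label{linearized}
-\dv(DA(\nabla u)\nabla v)=\partial_jf.
\end{equation}
The De Giorgi--Nash theorem \cite[Theorem 8.24]{GT} therefore provides $\beta>0$ such that, for every $\xi\in\R^d$,
\begin{equation}\label{holder}
\|\nabla u-\xi\|_{C^\beta(B(x,1))}\leq C\bigl([\nabla u-\xi]_{x,2}+\|f\|_\infty\bigr).
\end{equation}
Hence $P[\eta,f]$ is uniformly continuous, and tends to $\eta$ at infinity.

We shall need a version of the gradient potential estimates of Mingione \cite{Min} and Duzaar and Mingione \cite{DM}. A proof is included in Appendix \ref{apppot}. Put
$$N_f(x,s)=s^{-d/2}\|f\chi_{B(x,s)}\|_*.$$

\begin{lem}\label{potential}
Let $P=P[\eta,f]$. For all $x,\xi\in\R^d$ and $0<r\leq R$,
$$[P-\xi]_{x,r}\leq C[P-\xi]_{x,R}+C\int_r^{2R}N_f(x,s)\frac{ds}s.$$
\end{lem}

\begin{lem}\label{compact}
Let $f$ be a charge. Suppose that $\Lambda$-elliptic fields $A_j$ converge locally uniformly to $A$, that $\eta_j\to\eta$, and that $R_j\to\infty$. If $-\dv A_j(\nabla u_j)=f$ in $B(0,R_j)$, and
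$$\sup_{T\geq1}\,\limsup_{j\to\infty}\int_{B(0,T)}|\nabla u_j-\eta_j|^2<\infty,$$
then $\nabla u_j\to P[\eta,f]$ locally uniformly.
\end{lem}

\begin{proof}
By (\ref{holder}), every subsequence of $\nabla u_j$ has a further subsequence that converges locally uniformly to some $\nabla u$. We have $-\dv A(\nabla u)=f$ in $\R^d$ and $\nabla u-\eta\in L^2(\R^d)$. So $u-\eta\cdot x$ differs by a constant from an element of $\dot H^1$, and uniqueness yields $\nabla u=P[\eta,f]$.
\end{proof}

\section{Main Results}

\begin{defn}
A field $A$ \textit{has an unrectifiable singularity with gradients in $U\subset\R^d$} if there exist a purely unrectifiable compact set $E$ with $0<\HH^{d-1}(E)<\infty$, a non-zero positive measure $\mu$ supported on $E$, and a Lipschitz function $u$ on $\R^d$, such that $\nabla u\in U$ almost everywhere and $-\dv A(\nabla u)=\mu$.
\end{defn}

Such a set $E$ is not removable for (\ref{eq}), although it is removable for the Laplacian by \cite{NTV}.

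\begin{thm}\label{roughthm}
Let $d\geq3$. Suppose that, in a neighbourhood $U$ of a point $\eta^0\in\R^d$,
\begin{equation}\label{form}
A(\eta)=A_0(\eta)+g(\eta_1)e_2,\quad\text{where $A_0$ is $C^\infty$ and $g$ is rough.}
\end{equation}
If $\xi\cdot DA(\eta^0)\xi>0$ for all $\xi\neq0$, then $A$ has an unrectifiable singularity with gradients in $U$.
\end{thm}

\begin{thm}\label{genericthm}
Let $d\geq3$, and let $\omega$ satisfy (\ref{omega}). Every field in $\mathcal A_\omega$ outside a meagre set has an unrectifiable singularity with gradients in $B(0,2)$.
\end{thm}

Theorem \ref{model} follows from Theorem \ref{roughthm} and Lemma \ref{lacunary}. Indeed, $\xi\cdot DA(\eta)\xi=|\xi|^2+b(\eta_1)\xi_1\xi_2\geq\frac12|\xi|^2$ for the field in question. Away from $E$, the coefficients of (\ref{linearized}) are H\"older continuous by (\ref{holder}), so the Schauder estimates show that $u$ is $C^2$ there.

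\section{An overview of the proofs}\label{overview}

We want to squeeze a charge onto a set of finite $\HH^{d-1}$ measure while the gradient of its potential stays in a fixed bounded set. The following function measures how efficiently this can be done.

\begin{defn}
Let $A$ be $\Lambda$-elliptic, and let $O\subset\R^d$ be bounded and open. A charge $f$ is \textit{admissible at} $\eta\in O$ if $P[\eta,f](x)\in O$ for every $x\in\R^d$. Set
$$\cost(f)=\frac1{\int f}\inf\Bigl\{\sum_ir_i^{d-1}:\ \supp f\subset\bigcup_iB(x_i,r_i)\Bigr\},$$
where the covers are finite and the balls are open, and set
$$V(\eta)=V_{A,O}(\eta)=\inf\{\cost(f):\ f\text{ is admissible at }\eta\}.$$
\end{defn}

If $f$ is admissible at $\eta$, then the range of $P[\eta,f]$ has compact closure in $O$. The rescaling
\begin{equation}\label{scaling}
f\mapsto\rho^{-1}f\bigl((\,\cdot\,-x_0)/\rho\bigr)
\end{equation}
multiplies the mass of $f$ by $\rho^{d-1}$, and changes neither the cost nor the range of $P[\eta,f]$.

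\begin{lem}\label{usc}
The function $V$ is finite. If $f$ is admissible at $\eta$ for $A$, if $\Lambda$-elliptic fields $A_j$ converge locally uniformly to $A$, and if $\eta_j\to\eta$, then $f$ is admissible at $\eta_j$ for $A_j$ when $j$ is large. In particular, $V_{A,O}(\eta)$ is upper semicontinuous in the pair $(A,\eta)$.
\end{lem}

\begin{proof}
A small multiple of any charge is admissible, by (\ref{energy}) and (\ref{holder}). For the second claim, let $P_j$ be $P[\eta_j,f]$ for the field $A_j$. By (\ref{energy}) and Lemma \ref{compact}, $P_j\to P[\eta,f]$ locally uniformly. Lemma \ref{potential} with $R=|x|/4$ shows that $|P_j(x)-\eta_j|\leq C\|f\|_*|x|^{-d/2}$ for large $|x|$. So the convergence is uniform on $\R^d$.
\end{proof}

Defining an envelope through test objects, and then proving that it is a subsolution by inserting small test objects into a large one, is a familiar device. It appears in Poletsky's theory of disc envelopes \cite{Pol}, and the insertion is in the spirit of convex integration \cite{MS}. In our setting the insertion step reads as follows.

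\begin{prop}\label{gluing}
Let $f$ be admissible at $\eta$, let $P=P[\eta,f]$, and let $\eps>0$. There is a charge $\widetilde f$, admissible at $\eta$, such that

(i) $\int\widetilde f=\int f$, $\|\widetilde f-f\|_*<\eps$, and $\supp\widetilde f$ lies within distance $\eps$ of $\supp f$;

(ii) $\supp\widetilde f$ is covered by finitely many open balls of radii $r_i<\eps$ with $\sum_ir_i^{d-1}\leq\int(V\circ P+\eps)f$;

(iii) for some $h\in(0,\eps)$, $\supp\widetilde f$ lies in the open $\eps h$-neighbourhood of $h\mathbb Z^d$.

In particular,
\begin{equation}\label{submean}
V(\eta)\leq\langle V\circ P\rangle_f.
\end{equation}
\end{prop}

We prove this in Section \ref{secglue}. Iterating it in Section \ref{secset} gives the next statement.

\begin{prop}\label{bddimplies}
If $O\neq\varnothing$ and $V_{A,O}$ is bounded, then $A$ has an unrectifiable singularity with gradients in $\overline O$.
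\end{prop}

A charge of small cost makes the gradient oscillate by a definite amount, so one expects $V$ to blow up near $\partial O$. The heart of the paper is that a rough term prevents this.

\begin{prop}\label{bound}
Let $A$ be $\Lambda$-elliptic, and let $g$ be a bounded rough function on a bounded open interval $I$. For $y_0\in e_1^\perp$ and $r>0$, put
$$Y(\eta)=\eta'-y_0+\frac{g(\eta_1)}{2\Lambda}e_2,\qquad O=\{\eta:\ \eta_1\in I,\ |Y(\eta)|<r\}.$$
If (\ref{form}) holds in $O$, then $V_{A,O}\leq C_0/r$, where $C_0$ depends only on $d$ and $\Lambda$.
\end{prop}

Let us explain informally why this should be true for (\ref{modeleq}). Think of a charge $f$ as a random step, from $\eta$ to the value of $P[\eta,f]$ at a point chosen with density proportional to $f$. When $A$ is a gradient field, the step has mean zero by conservation of momentum. For (\ref{modeleq}), consider charges that depend essentially on two variables. If these are $(x_1,x_3)$, then $\eta_1$ and $\eta_2$ are preserved on average. If they are $(x_1,x_2)$, then $\eta_1$ and $\eta_2+g(\eta_1)$ are preserved on average. Using one kind where $g$ is convex and the other where it is concave produces a drift in $\eta_2$, much as in Parrondo's paradox \cite{HA}. The ratio of drift to variance is a second difference quotient of $g$. It can be made arbitrarily large when $g$ is rough, but not when $g'$ is Lipschitz. In the plane there is only one kind of step.

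The proof of Proposition \ref{bound} occupies Sections \ref{seclong} and \ref{secbound}. Taking the three propositions for granted, we now deduce the theorems.

\begin{proof}[Proof of Theorem \ref{roughthm}]
Let $\ell$ be the first order Taylor polynomial of $A$ at $\eta^0$, and let $\phi\in C_0^\infty(\R^d)$ equal $1$ near the origin. The derivative of
$$\widetilde A(\eta)=\ell(\eta)+\phi\bigl((\eta-\eta^0)/\delta\bigr)\bigl(A(\eta)-\ell(\eta)\bigr)$$
tends uniformly to $DA(\eta^0)$ as $\delta\to0$. Fix $\delta$ so small that $\widetilde A$ is $\Lambda$-elliptic for some $\Lambda$. Choose $y_0$ with $Y(\eta^0)=0$. If $I\ni\eta^0_1$ and $r$ are small, then $\overline O\subset U$, and $\widetilde A=A$ near $\overline O$. Now apply Propositions \ref{bound} and \ref{bddimplies} to $\widetilde A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{genericthm}]
For $\Lambda\in\mathbb N$, let $\mathcal A^\Lambda$ be the open set of fields in $\mathcal A_\omega$ that are $\Lambda'$-elliptic for some $\Lambda'<\Lambda$. It suffices to work in one such set. Let $O=\{|\eta_1|<1,\ |\eta'|<1\}$. For $m\in\mathbb N$, put $K_m=(1-\frac1m)\overline O$ and
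$$\mathcal G_m=\{A\in\mathcal A^\Lambda:\ V_{A,O}<3C_0\text{ on }K_m\}.$$
Since $K_m$ is compact, $\mathcal G_m$ is open by Lemma \ref{usc}.

To see that $\mathcal G_m$ is dense, take a smooth $A_0\in\mathcal A^\Lambda$. Let $g$ be a small positive multiple of the function from Lemma \ref{lacunary}, so that $A=A_0+g(\eta_1)e_2$ lies in $\mathcal A^\Lambda$ and $\sup|g|<1/m$. Let $O_g$ be the set from Proposition \ref{bound} with $I=(-1,1)$, $y_0=0$ and $r=1-\frac1{2m}$. Then $K_m\subset O_g\subset O$. Hence $V_{A,O}\leq V_{A,O_g}\leq2C_0$ on $K_m$, and $A\in\mathcal G_m$.

For every $A\in\bigcap_m\mathcal G_m$ we have $V_{A,O}\leq3C_0$ on $O$, so Proposition \ref{bddimplies} applies.
\end{proof}

\section{The proof of Proposition \ref{gluing}}\label{secglue}

Let $K\subset O$ be the closure of the range of $P$.

\subsection{The new charge}
Let $q$ be rational. By Lemma \ref{usc}, each point of $\{V<q\}$ lies in an open ball $U$, with $\overline U\subset O$, such that a single charge of cost less than $q$ is admissible at every point of $\overline U$. By (\ref{scaling}), this charge may be taken to be supported in $B(0,1)$. Passing to a countable subcover for each $q$, we obtain a sequence of triples $(U_m,\varphi_m,q_m)$ such that $\varphi_m$ is admissible on $\overline{U_m}$, $\cost(\varphi_m)<q_m$, and
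$$V(\xi)=\inf\{q_m:\ \xi\in U_m\}\quad\text{for all }\xi\in O.$$
Put $W(\xi)=\min\{q_m:\ m\leq m_0,\ \xi\in U_m\}$. By compactness and monotone convergence, we can fix $m_0$ so large that $W$ is defined on all of $K$ and
\begin{equation}\label{W}
\int(W\circ P)f\leq\int(V\circ P+\tfrac\eps2)f.
\end{equation}
The function $W$ is bounded and upper semicontinuous on $K$. For the rest of this section, constants may depend on $f$ and on $\varphi_1,\dots,\varphi_{m_0}$.

For small $h>0$, tile $\R^d$ by cubes $Q$ of sidelength $h$ with centres $x_Q\in h\mathbb Z^d$. If $\int_Qf=0$, put $\rho_Q=0$ and $f_Q=0$. Otherwise, choose $m=m(Q)\leq m_0$ with $P(x_Q)\in U_m$ and $q_m=W(P(x_Q))$, and put
$$f_Q(x)=\frac1{\rho_Q}\varphi_m\Bigl(\frac{x-x_Q}{\rho_Q}\Bigr),\quad\text{where}\quad\rho_Q^{d-1}\int\varphi_m=\int_Qf.$$
Then $\rho_Q\leq Ch^{d/(d-1)}$, so $\rho_Q/h\to0$ uniformly as $h\to0$. We claim that $\widetilde f=f_h:=\sum_Qf_Q$ has the required properties once $h$ is small.

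Property (iii), and the claims in (i) about the mass and the support, are clear. For each $m\leq m_0$, fix a cover of $\supp\varphi_m$ that witnesses $\cost(\varphi_m)<q_m$. Rescaling these, we cover $\supp f_h$ by balls of radii $r_i=o(h)$ with
$$\sum_ir_i^{d-1}\leq\sum_QW(P(x_Q))\int_Qf.$$
By Fatou's lemma, the upper limit of the right hand side as $h\to0$ is at most $\int(W\circ P)f$. So (ii) follows from (\ref{W}).

The function $f_Q-f\chi_Q$ is supported in $Q$ and has mean zero. Its norm in $L^{2d/(d+2)}$ is at most $C(\rho_Q^{d/2}+h^{1+d/2})\leq Ch^{(d+1)/2}$. The Sobolev--Poincar\'e inequality on each cube, followed by the Cauchy--Schwarz inequality, shows that for any finite family $\mathcal F$ of our cubes,
\begin{equation}\label{family}
\Bigl\|\sum_{Q\in\mathcal F}(f_Q-f\chi_Q)\Bigr\|_*\leq C(\#\mathcal F)^{1/2}h^{(d+1)/2}.
\end{equation}
In particular $\|f_h-f\|_*\leq Ch^{1/2}$, and (i) is proved.

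\subsection{Admissibility}
Let $P_h=P[\eta,f_h]$. By (\ref{energy}), $\|P_h-P\|_2\to0$. Fix a cube $Q$ and a point $x\in Q$.

If $s\geq h/10$, we apply (\ref{family}) to the cubes that meet $B(x,s)$. There are at most $C(s/h)^d$ of them, and the restriction of $f$ to their union has $\|\cdot\|_*$ norm at most $Cs^{1+d/2}$. Therefore
$$N_{f_h}(x,s)\leq C(s+h^{1/2}).$$
If $s<h/10$, then $f_h=f_Q$ on $B(x,s)$. Therefore $N_{f_h}(x,s)\leq C(\rho_Q/s)^{d/2}$, and $N_{f_h}(x,s)=0$ when $s\leq|x-x_Q|-\rho_Q$.

We insert these bounds into Lemma \ref{potential}, with $\xi=P(x)$. For $0<r\leq h/10\leq R\leq1$, the quantity $[P_h-P(x)]_{x,R}$ and the integral over $s\geq h/10$ contribute at most a constant multiple of
$$R^{-d/2}\|P_h-P\|_2+\sup_{|y-z|\leq R}|P(y)-P(z)|+R+h^{1/2}\log\frac1h.$$
This tends to zero with $h$ if we let $R=R(h)\to0$ slowly enough. So there are numbers $\delta_h\to0$ such that, for all $Q$, $x\in Q$ and $0<r\leq h/10$,
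\begin{equation}\label{twoscale}
[P_h-P(x)]_{x,r}\leq\delta_h+C\Bigl(\frac{\rho_Q}{\max(r,|x-x_Q|-\rho_Q)}\Bigr)^{d/2}.
\end{equation}

Suppose now that $h_j\to0$, and that $P_{h_j}(x_j)\notin O$ for some points $x_j$, lying in cubes $Q_j$. Write $z_j=x_{Q_j}$ and $\rho_j=\rho_{Q_j}$. After passing to a subsequence, we are in one of two cases.

In the first case, either $\rho_j=0$ for all $j$, or $|x_j-z_j|/\rho_j\to\infty$. Letting $r\to0$ in (\ref{twoscale}), we get $|P_{h_j}(x_j)-P(x_j)|\to0$. This is impossible, since $P(x_j)$ lies in the compact set $K\subset O$.

In the second case, $y_j=(x_j-z_j)/\rho_j$ converges to some $y$. We may assume that $m(Q_j)=m$ is constant, and that $P(z_j)\to\xi\in\overline{U_m}$. The function $P_{h_j}(z_j+\rho_j\,\cdot\,)$ is the gradient of a solution $u_j$ of $-\dv A(\nabla u_j)=\varphi_m$ in $B(0,h_j/(10\rho_j))$. For fixed $T\geq1$ and large $j$, (\ref{twoscale}) with $x=z_j$ and $r=T\rho_j$ gives
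$$\int_{B(0,T)}|\nabla u_j-P(z_j)|^2\leq CT^d\delta_{h_j}^2+C.$$
By Lemma \ref{compact}, $P_{h_j}(x_j)=\nabla u_j(y_j)\to P[\xi,\varphi_m](y)$. The limit lies in the open set $O$, because $\varphi_m$ is admissible at $\xi$. This is again a contradiction.

Thus $f_h$ is admissible at $\eta$ for all small $h$. Finally, (i) and (ii) give $V(\eta)\leq\cost(\widetilde f)\leq\langle V\circ P\rangle_f+\eps$, and (\ref{submean}) follows. \qed

\section{The proof of Proposition \ref{bddimplies}}\label{secset}

Suppose that $V\leq M$ on $O$. Fix $\eta\in O$, a charge $f_0$ of mass $1$ that is admissible at $\eta$, and a compact neighbourhood $F_0$ of $\supp f_0$.

Given $f_{k-1}$ and $F_{k-1}$, apply Proposition \ref{gluing} to $f_{k-1}$ with $\eps=\eps_k\leq2^{-k-2}$, chosen so small that the resulting charge $f_k$ is supported in the interior of $F_{k-1}$. Let $h_k$ be the number in (iii). Choose a compact neighbourhood $F_k\subset F_{k-1}$ of $\supp f_k$ that is contained both in the union of the balls in (ii) and in the open $\eps_kh_k$-neighbourhood of $h_k\mathbb Z^d$. Put $E=\bigcap_kF_k$. By (ii), $\HH^{d-1}(E)\leq C(M+1)$.

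By (i), the charges $f_k$ converge in the norm $\|\cdot\|_*$. Their limit is a probability measure $\mu$ supported on $E$. By (\ref{energy}), their potentials converge in $\dot H^1$ to some $w$. The function $u=\eta\cdot x+w$ has $\nabla u\in\overline O$ almost everywhere, so it is Lipschitz, and
$$-\dv A(\nabla u)=\mu.$$
Since $A(\nabla u)$ is bounded, testing with a bump function gives $\mu(B(x,r))\leq Cr^{d-1}$ for every ball. Hence $\HH^{d-1}(E)>0$.

It remains to check that $E$ is purely unrectifiable. By the choice of $F_k$,
\begin{equation}\label{gap}
E\cap B(x,h_k/2)\subset B(x,2\eps_kh_k)\quad\text{for all }x\in E\text{ and }k\geq1.
\end{equation}
If $E'\subset E$ were rectifiable and of positive measure, then at almost every $x\in E'$ the ratio $r^{1-d}\HH^{d-1}(E'\cap B(x,r))$ would have a finite positive limit as $r\to0$ \cite[Theorem 16.2]{Mat}. This is incompatible with (\ref{gap}), as $\eps_k\to0$. \qed

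\section{Long charges}\label{seclong}

From now on, $A$, $g$, $Y$ and $O$ are as in Proposition \ref{bound}. We shall test with charges that vary slowly in some directions. Their potentials obey a bound that is independent of their length.

\begin{lem}\label{slab}
Suppose that a charge $f\leq\theta$ is supported within distance $1$ of a $(d-2)$-plane. Then
\begin{equation}\label{slabenergy}
\|f\chi_{B(x,s)}\|_*^2\leq C\theta^2s^{d-2}\log(2s)\quad\text{for all }x\in\R^d\text{ and }s\geq1,
\end{equation}
and the potential $w$ of $f$ at any $\eta$ satisfies
\begin{equation}\label{decay}
|\nabla w(x)|\leq C_1\theta\,\bigl(1+\dist(x,\supp f)\bigr)^{-3/4}.
\end{equation}
The constants depend only on $d$ and $\Lambda$.
\end{lem}

\begin{proof}
Every ball of radius $t$ carries mass at most $C\theta\min(t^d,t^{d-2})$. Hence $\int_{B(y,2s)}|y-z|^{2-d}f(z)\,dz\leq C\theta\log(2s)$ for all $y$ and $s\geq1$, and (\ref{slabenergy}) follows. Thus $N_f(x,s)\leq C\theta\min(s,s^{-3/4})$, while $N_f(x,s)=0$ for $s\leq\dist(x,\supp f)$. Now apply Lemma \ref{potential} with $\xi=\eta$, and let $r\to0$ and $R\to\infty$.
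\end{proof}

\subsection{A first bound for $V$}

\begin{lem}\label{crude}
There is $C_0=C_0(d,\Lambda)$ such that $V(\eta)\leq C_0/(r-|Y(\eta)|)$ for all $\eta\in O$.
\end{lem}

\begin{proof}
Fix a non-zero $\phi\in C_0^\infty(B(0,1))$ with $0\leq\phi\leq1$. For $L\geq1$, put
$$f(x)=\theta\phi(x_1/L,x'),\qquad\theta=\frac{r-|Y(\eta)|}{2C_1}.$$
Since $d\geq3$, the first coordinate axis lies in a $(d-2)$-plane. So $|\nabla w|\leq\frac12(r-|Y(\eta)|)$ by (\ref{decay}). By the Sobolev inequality and (\ref{second}),
$$\|\partial_1w\|_{2d/(d-2)}\leq C\|\partial_1f\|_{2d/(d+2)}\leq C\theta L^{-1+\frac{d+2}{2d}},$$
which tends to zero as $L\to\infty$. By (\ref{holder}), $\nabla w$ is H\"older continuous uniformly in $L$, and so $\sup|\partial_1w|\to0$. It follows that $f$ is admissible at $\eta$ when $L$ is large. Its support is covered by $CL$ unit balls and its mass is $c\theta L$, so $\cost(f)\leq C/\theta$.
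\end{proof}

\subsection{The mean displacement}
For a unit vector $\tau\perp e_1$, define
$$X_\tau(\eta)=\frac{(\tau\cdot e_2)\,\tau}{\tau\cdot DA(\eta)\tau}.$$
Since $DA(\eta)\tau=DA_0(\eta)\tau$, this is a smooth vector field on $O$, with values in $e_1^\perp$.

\begin{lem}\label{drift}
Fix a unit vector $\tau\perp e_1$ and a compact set $K\subset O$. There are constants $C,c>0$ with the following property. For each sufficiently small $\theta>0$ there is a charge $f$ whose potential $w$ at any $\eta\in K$ satisfies
$$|\nabla w|\leq C\theta,\qquad\langle(\partial_1w)^2\rangle_f\geq c\theta^2,\qquad\bigl|\langle\nabla w+GX_\tau(\eta)\rangle_f\bigr|\leq C\theta^2,$$
where $G=g(\eta_1+\partial_1w)-g(\eta_1)$.
\end{lem}

\begin{proof}
Write $x=y+z$, with $y$ in the span of $e_1$ and $\tau$, and $z$ orthogonal to it. Choose $L\geq1$ with $\log(2L)\leq\theta L$. With $\phi$ as above, put
$$f(x)=\theta\,\phi(y+z/L)^2.$$
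Then $\supp f\subset B(0,L)$ and $\int f=c\theta L^{d-2}$. The first claim follows from (\ref{decay}). In particular, for small $\theta$, the segments from $\eta$ to $\eta+\nabla w(x)$ stay in a fixed compact subset of $O$.

For the second claim, let $v=\partial_1w\in H^1(\R^d)$. By (\ref{linearized}),
$$\int v\,\partial_1f\geq\Lambda^{-1}\|\nabla v\|_2^2\geq\Lambda^{-3}\|\partial_1f\|_*^2\geq\Lambda^{-3}\frac{\|\partial_1f\|_2^4}{\|\nabla\partial_1f\|_2^2}\geq c\theta^2L^{d-2}.$$
On the other hand, $|\partial_1f|^2\leq C\theta f$, and $\supp f$ has measure at most $CL^{d-2}$. Hence $(\int v\,\partial_1f)^2\leq C\theta L^{d-2}\int v^2f$. Together these give $\int v^2f\geq c\theta^3L^{d-2}$, as required.

We turn to the third claim. Put $\sigma=\theta^3L^{d-2}$, so that the errors we can afford are $O(\sigma)$. By (\ref{energy}), (\ref{second}) and (\ref{slabenergy}),
\begin{equation}\label{norms}
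\|\nabla w\|_2^2\leq C\theta^2L^{d-2}\log(2L),\qquad\|D^2w\|_2^2\leq C\theta^2L^{d-2}.
\end{equation}
By (\ref{decay}), $|\nabla w|^4\leq C\theta^4(1+|y|)^{-3}$ everywhere, and $|\nabla w|^4\leq C\theta^2L^{-3/2}|\nabla w|^2$ outside $B(0,2L)$. Thus $\|\nabla w\|_4^4\leq C\theta^4L^{d-2}$, and so
\begin{equation}\label{cubic}
\int|\nabla w|^2|D^2w|\leq C\sigma.
\end{equation}

Let $B=DA_0(\eta)$. Note that $G\in H^1(\R^d)$ and $|G|\leq C|\partial_1w|$. By (\ref{form}), the equation for $w$ reads
\begin{equation}\label{pointwise}
-f=\tr(BD^2w)+\partial_2G+O(|\nabla w||D^2w|)\quad\text{almost everywhere.}
\end{equation}
Consider the symmetric matrix $M=\int G\,D^2w$. We have $\int G\,\partial_2G=0$. We also have $\int\partial_i\partial_kw\,\partial_jw=0$ for all $i,j,k$, since Plancherel's theorem turns this into the integral of an odd function. Multiplying (\ref{pointwise}) first by $\nabla w$ and then by $G$, and using (\ref{cubic}), we obtain
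\begin{equation}\label{identities}
\int f\,\nabla w=Me_2+O(\sigma),\qquad\int fG=-\tr(BM)+O(\sigma).
\end{equation}

It remains to find $M$. First, $G\,\nabla\partial_1w$ is the gradient of the $W^{1,1}(\R^d)$ function $\int_0^{\partial_1w}(g(\eta_1+s)-g(\eta_1))\,ds$. So $Me_1=0$. Next, let $e$ be a unit vector orthogonal to $e_1$ and $\tau$. Then $|\partial_ef|\leq C\theta/L$. From (\ref{second}), (\ref{norms}), and (\ref{slabenergy}) applied to $|\partial_ef|$, we get
$$|Me|\leq C\|\nabla w\|_2\|\partial_ef\|_*\leq C\theta^2L^{d-3}\log(2L)\leq C\sigma.$$
As $M$ is symmetric, it follows that $M=m\,\tau\otimes\tau+O(\sigma)$ for some $m\in\R$. Therefore
$$Me_2=m(\tau\cdot e_2)\tau+O(\sigma)=\tr(BM)\,X_\tau(\eta)+O(\sigma).$$
By (\ref{identities}), $\int f\,(\nabla w+GX_\tau(\eta))=O(\sigma)$, which is the third claim.
\end{proof}

\section{The proof of Proposition \ref{bound}}\label{secbound}

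\subsection{A maximum principle}
We first record a consequence of (\ref{submean}). Suppose that $\Psi$ is continuous, and that $V-\Psi$ has a local maximum at $\eta\in O$. Then
\begin{equation}\label{test}
\langle\Psi\circ P[\eta,f]\rangle_f\geq\Psi(\eta)
\end{equation}
for every charge $f$ for which $\sup|P[\eta,f]-\eta|$ is small enough.

The next lemma is the only place where roughness is used. The change of variables in its proof is that of Doss and Sussmann from the theory of stochastic differential equations, see \cite{Sus}.

\begin{lem}\label{maxprinciple}
Let $\psi(\eta,s)$ be smooth near $(\eta^*,g(\eta_1^*))$, where $\eta^*\in O$. Suppose that $V(\eta)-\psi(\eta,g(\eta_1))$ has a local maximum at $\eta^*$. Then the numbers
$$\kappa(\tau)=\bigl(\partial_s\psi-X_\tau\cdot\nabla_\eta\psi\bigr)(\eta^*,g(\eta^*_1)),\qquad\tau\perp e_1,\ |\tau|=1,$$
cannot include both a positive and a negative one.
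\end{lem}

\begin{proof}
Suppose that they do. Write $t=\eta_1-\eta_1^*$ and $\gamma(t)=g(\eta_1^*+t)-g(\eta_1^*)$. For small $a,b>0$, put
$$D(a,b)=\frac1{a+b}\Bigl(\frac{\gamma(b)}b-\frac{\gamma(-a)}{-a}\Bigr).$$
If $D$ were bounded near $(0,0)$, then letting $a\to0$ or $b\to0$ would give $\gamma(t)=\gamma'(0)t+O(t^2)$, contrary to roughness. So $D$ tends to $+\infty$ or to $-\infty$ along some sequence $(a_j,b_j)\to(0,0)$. We can therefore fix $\tau$ so that $\kappa=\kappa(\tau)$ satisfies
\begin{equation}\label{concave}
\kappa D(a_j,b_j)\to-\infty.
\end{equation}

Let $\Phi_s$ be the local flow of $X_\tau$, and put $Z(\eta)=\Phi_{\gamma(t)}(\eta)$. The flow preserves the first coordinate. Hence $Z$ is a homeomorphism near its fixed point $\eta^*$, and $|\gamma(t)|\leq C|t|\leq C|Z(\eta)-\eta^*|$. The smooth function
$$\widetilde\psi(z,s)=\psi(\Phi_{-s}(z),g(\eta_1^*)+s)$$
satisfies $\widetilde\psi(Z(\eta),\gamma(t))=\psi(\eta,g(\eta_1))$ and $\partial_s\widetilde\psi(\eta^*,0)=\kappa$. By Taylor's formula,
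$$\widetilde\psi(z,s)\leq\widetilde\psi(z,0)+\kappa s+C(|z-\eta^*|^2+s^2).$$
Consequently, there is a smooth function $H$, with $H(\eta^*)=V(\eta^*)$, such that
\begin{equation}\label{touch}
V(\eta)-H(Z(\eta))\leq\kappa\gamma(t)-|Z(\eta)-\eta^*|^2
\end{equation}
on the compact neighbourhood $K=Z^{-1}(\overline{B(\eta^*,\rho)})$ of $\eta^*$, provided that $\rho$ is small.

Now let $\eta\in K$, let $f$ be the charge from Lemma \ref{drift}, and let $P=P[\eta,f]=\eta+\nabla w$. The smooth function $F(\eta,s)=H(\Phi_s(\eta))$ satisfies $\partial_sF=X_\tau\cdot\nabla_\eta F$. Therefore
\begin{equation*}\begin{split}
H(Z(P))-H(Z(\eta))&=F(\eta+\nabla w,\gamma(t)+G)-F(\eta,\gamma(t))\\
&=\nabla_\eta F(\eta,\gamma(t))\cdot(\nabla w+GX_\tau(\eta))+O(\theta^2).
\end{split}\end{equation*}
By Lemma \ref{drift}, the mean of this quantity with respect to $f$ is $O(\theta^2)$. Since $X_\tau\perp e_1$, the same lemma gives $\langle\partial_1w\rangle_f=O(\theta^2)$. After decreasing $\rho$, we also have
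$$\langle(t+\partial_1w)^2\rangle_f-t^2\geq(c-C\rho)\theta^2\geq\tfrac c2\theta^2.$$
Put $\lambda_0=1+|\kappa|\sup_{|t|\leq\rho}|\gamma'(t)|$. These three estimates show that there is a constant $C_*>0$ such that, whenever $|\lambda|\leq\lambda_0$, the function
$$\Psi_\lambda(\eta)=H(Z(\eta))+\lambda t-C_*t^2$$
satisfies $\langle\Psi_\lambda\circ P\rangle_f<\Psi_\lambda(\eta)$ for all $\eta\in K$ and all small $\theta$. By (\ref{test}), \textit{$V-\Psi_\lambda$ has no local maximum in the interior of $K$}.

We shall contradict this. Let $\Gamma(t)=\kappa\gamma(t)+C_*t^2$, and take $(a,b)=(a_j,b_j)$ with $j$ large. By (\ref{concave}),
$$\frac{\Gamma(b)}b-\frac{\Gamma(-a)}{-a}=(a+b)\bigl(\kappa D(a,b)+C_*\bigr)<0.$$
Choose $\lambda$ strictly between these two quotients. Then $|\lambda|\leq\lambda_0$, and $\Gamma(t)-\lambda t$ is negative at $t=-a$ and at $t=b$. As $j$ is large, it is also less than $\rho^2$ on $[-a,b]$. By (\ref{touch}),
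$$V-\Psi_\lambda\leq\Gamma(t)-\lambda t-|Z-\eta^*|^2\quad\text{on }K.$$
So $V-\Psi_\lambda$ is negative on the boundary of the compact set $K\cap\{-a\leq t\leq b\}$. It vanishes at $\eta^*$ and is upper semicontinuous, so it attains its maximum over this set at an interior point. This is the required contradiction.
\end{proof}

\subsection{The extremal point}
Fix a smooth function $J>0$ on $I$ that tends to infinity at both endpoints. Let $X^0=e_2/(2\Lambda)$. For $\eps>0$, put
$$\psi(\eta,s)=\eps J(\eta_1)+\eps\bigl(r^2-|\eta'-y_0+sX^0|^2\bigr)^{-2}.$$
By Lemma \ref{crude}, $V(\eta)-\psi(\eta,g(\eta_1))\to-\infty$ as $\eta\to\partial O$. So this function attains its maximum at some $\eta^*\in O$.

We claim that $Y(\eta^*)=0$. If not, then $p=\nabla_{\eta'}\psi(\eta^*,g(\eta_1^*))$ is a non-zero vector in $e_1^\perp$, and
$$\kappa(\tau)=p\cdot\bigl(X^0-X_\tau(\eta^*)\bigr).$$
For $X\in e_1^\perp$, consider the quadratic polynomial
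$$q(X)=X\cdot DA(\eta^*)X-X\cdot e_2.$$
Every zero $X$ of $q$ is of the form $X_\tau(\eta^*)$. Indeed, we can take $\tau=X/|X|$ if $X\neq0$, and $\tau=e_3$ if $X=0$. (This is the essential use of the assumption $d\geq3$.) Now $q(X^0)\leq\frac1{4\Lambda}-\frac1{2\Lambda}<0$, and $q(X)\to+\infty$ as $|X|\to\infty$. So $q(X^0+sp)$ vanishes for some $s>0$ and for some $s<0$. The corresponding values $\kappa(\tau)=-s|p|^2$ have opposite signs, which contradicts Lemma \ref{maxprinciple}.

Thus $Y(\eta^*)=0$, and $V(\eta^*)\leq C_0/r$ by Lemma \ref{crude}. Since $\psi>0$, we conclude that
$$V(\eta)\leq\frac{C_0}r+\psi(\eta,g(\eta_1))\quad\text{for every }\eta\in O.$$
Letting $\eps\to0$ completes the proof. \qed

\appendix

\section{The proof of Lemma \ref{potential}}\label{apppot}

Write $P=\nabla u$. For a function $F$, let $\mathcal E(F,s)=\min_\xi[F-\xi]_{x,s}$. Let $v$ solve (\ref{eq}) in $B(x,s)$, with $u-v\in H^1_0(B(x,s))$. Testing both equations with $u-v$ gives
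$$[P-\nabla v]_{x,s}\leq CN_f(x,s).$$
By (\ref{holder}) and scaling, $\mathcal E(\nabla v,\delta s)\leq C\delta^\beta\mathcal E(\nabla v,s)$ for $\delta\leq\frac12$. Hence we can fix $\delta=\delta(d,\Lambda)\leq\frac12$ so that
$$\mathcal E(P,\delta s)\leq\tfrac12\mathcal E(P,s)+CN_f(x,s)\quad\text{for all }s>0.$$
Let $s_k=\delta^kR$, and choose $n\geq0$ with $s_{n+1}<r\leq s_n$. Summing the last inequality yields
$$\sum_{k=0}^n\mathcal E(P,s_k)\leq2\mathcal E(P,R)+C\sum_{k=0}^{n-1}N_f(x,s_k).$$
The means of $P$ over $B(x,s_k)$ and $B(x,s_{k+1})$ differ by at most $C\mathcal E(P,s_k)$. Therefore
$$[P-\xi]_{x,r}\leq C[P-\xi]_{x,s_n}\leq C[P-\xi]_{x,R}+C\sum_{k=0}^{n-1}N_f(x,s_k).$$
Finally, $s^{d/2}N_f(x,s)$ is non-decreasing in $s$, because $f\geq0$. So $N_f(x,s_k)\leq C\int_{s_k}^{2s_k}N_f(x,s)\frac{ds}s$, and these intervals of integration do not overlap. \qed

\section{The proof of Lemma \ref{lacunary}}\label{applac}

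The function $g$ is bounded, and has a bounded continuous derivative. Take a Schwartz function $\phi$ such that $\int e^{i\lambda s}\phi(s)\,ds$ equals $1$ at $\lambda=1$ and vanishes for $\lambda\notin(\frac23,\frac32)$. Then $\phi$ is orthogonal to affine functions, and
$$\int g(t+s/\lambda_j)\phi(s)\,ds=\frac{c_je^{i\lambda_jt}}{2i\lambda_j}.$$
Suppose that $g(t+s)-g(t)-sg'(t)=O(s^2)$ as $s\to0$, for some $t$. Since $g'$ is bounded, this estimate then holds for all $s\in\R$, and so the integral is $O(\lambda_j^{-2})$. This contradicts $\sup_j|c_j|\lambda_j=\infty$.

Given $\omega$, use (\ref{omega}) to choose the $\lambda_j$ so that also $\lambda_j\omega(1/\lambda_j)\geq4^j$, and put $c_j=2^{-j}\omega(1/\lambda_j)$. Then $g$ is rough. As $\omega$ is concave and non-decreasing, $\omega(1/\lambda)\min(1,\lambda s)\leq\omega(s)$ for all $\lambda,s>0$. So the $j$-th term in the series for $g(\eta_1)e_2$ has norm at most $C2^{-j}$, and the series converges in $\mathcal X_\omega$. \qed

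\begin{thebibliography}{MMPT}

\bibitem[CMT]{CMT} J. M. Conde-Alonso, M. Mourgoglou and X. Tolsa, \emph{Failure of $L^2$ boundedness of gradients of single layer potentials for measures with zero low density}, Math. Ann. \textbf{373} (2019), 253--285.

\bibitem[Dav]{Dav} G. David, \emph{Unrectifiable $1$-sets have vanishing analytic capacity}, Rev. Mat. Iberoamericana \textbf{14} (1998), 369--479.

\bibitem[DMat]{DMat} G. David and P. Mattila, \emph{Removable sets for Lipschitz harmonic functions in the plane}, Rev. Mat. Iberoamericana \textbf{16} (2000), 137--215.

\bibitem[DMay]{DMay} G. David and S. Mayboroda, \emph{Good elliptic operators on Cantor sets}, Adv. Math. \textbf{383} (2021), 107687.

\bibitem[DuM]{DM} F. Duzaar and G. Mingione, \emph{Gradient estimates via non-linear potentials}, Amer. J. Math. \textbf{133} (2011), 1093--1149.

\bibitem[ENV]{ENV} V. Eiderman, F. Nazarov and A. Volberg, \emph{The $s$-Riesz transform of an $s$-dimensional measure in $\R^2$ is unbounded for $1<s<2$}, J. Anal. Math. \textbf{122} (2014), 1--23.

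\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Classics in Mathematics, Springer, 2001.

\bibitem[HA]{HA} G. P. Harmer and D. Abbott, \emph{Losing strategies can win by Parrondo's paradox}, Nature \textbf{402} (1999), 864.

\bibitem[JN]{JN} B. Jaye and F. Nazarov, \emph{Three revolutions in the kernel are worse than one}, Int. Math. Res. Not. IMRN (2018), 7305--7317.

\bibitem[KZ]{KZ} T. Kilpel\"ainen and X. Zhong, \emph{Removable sets for continuous solutions of quasilinear elliptic equations}, Proc. Amer. Math. Soc. \textbf{130} (2002), 1681--1688.

\bibitem[Mat]{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Min]{Min} G. Mingione, \emph{Gradient potential estimates}, J. Eur. Math. Soc. \textbf{13} (2011), 459--486.

\bibitem[MMPT]{MMPT} A. Molero, M. Mourgoglou, C. Puliatti and X. Tolsa, \emph{$L^2$-boundedness of gradients of single layer potentials for elliptic operators with coefficients of Dini mean oscillation-type}, arXiv:2112.07332.

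\bibitem[MS]{MS} S. M\"uller and V. \v{S}ver\'ak, \emph{Convex integration for Lipschitz mappings and counterexamples to regularity}, Ann. of Math. \textbf{157} (2003), 715--742.

\bibitem[NTV]{NTV} F. Nazarov, X. Tolsa and A. Volberg, \emph{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. \textbf{58} (2014), 517--532.

\bibitem[Pol]{Pol} E. A. Poletsky, \emph{Holomorphic currents}, Indiana Univ. Math. J. \textbf{42} (1993), 85--144.

\bibitem[PPT]{PPT} L. Prat, C. Puliatti and X. Tolsa, \emph{$L^2$-boundedness of gradients of single layer potentials and uniform rectifiability}, Anal. PDE \textbf{14} (2021), 717--791.

\bibitem[Sus]{Sus} H. J. Sussmann, \emph{On the gap between deterministic and stochastic ordinary differential equations}, Ann. Probab. \textbf{6} (1978), 19--41.

\end{thebibliography}

\end{document}
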